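\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\one{\mathbf{1}}

\begin{document}

\title{Repeated selection in random utility models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the ranking generated by an additive random utility model can be built from the top down, by successive choices that depend only on the set of alternatives still available. This property is known as L-decomposability. With four or more alternatives, positive pairwise probabilities and arbitrarily dependent noise, it holds in exactly two models: logit, and logit with the sign of the noise reversed. It is enough that the third choice be independent of the order of the first two. In particular, a Thurstone model is L-decomposable if and only if its noise is Gumbel or negative Gumbel. We draw consequences for probit, for the recovery of rankings from choice data, and for multi-prize contests.
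\end{abstract}

\section{Introduction}

Random rankings are usually modeled in one of two ways. In the tradition of \citet{thurstone1927}, each alternative receives a utility equal to a scale value plus noise, and the alternatives are sorted by utility. In the tradition of \citet{luce1959}, the ranking is built by \emph{repeated selection}: one alternative is chosen for first place, one of the others for second place, and so on. A ranking distribution is \emph{L-decomposable} if it can be generated in the second way, with each choice depending on which alternatives remain but not on the order in which the others were removed.

We study the intersection of these two classes. \citet{critchlow1991} introduced L-decomposability and examined which of the standard ranking models have it. Within Thurstone's class the known example is the logit, or Plackett--Luce, model. Other cases are hard to decide because ranking probabilities are multiple integrals with no closed form (see \citealp{alvo2014}), and as far as we know the question has remained open even for independent and identically distributed (i.i.d.) noise. We give the answer, and we do so without assuming independence.

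Our first result concerns additive random utility models with four or more alternatives in which no alternative is ever certain to beat another. Theorem \ref{thm-main} shows that such a model is L-decomposable at all scale values if and only if it is logit or \emph{reversed logit}, the model obtained by changing the sign of the logit noise. Only one implication of L-decomposability is needed: once we know which two alternatives came first and second, their order says nothing about which came third. The theorem assumes no density, no moments and no symmetry among the alternatives. The number four cannot be lowered, since with three alternatives every distribution is L-decomposable.

Theorem \ref{thm-independent} turns to independent noise, where the noise distribution itself can be recovered. A Thurstone model with any continuous noise distribution is L-decomposable if and only if that distribution is Gumbel or negative Gumbel.

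The proof examines upsets. When a weak alternative beats a much stronger one, the cause may be a high draw for the first or a low draw for the second. L-decomposability turns out to force one cause to dominate, and the two possibilities lead to the two models. For applied work, the results say that repeated selection cannot be made to agree with additive random utility by using richer stage-by-stage choice probabilities. If consumers list their three favorite products and their tastes follow a probit model, for example, then the order of the first two typically helps predict the third.

The closest earlier results are the classical characterizations of Gumbel noise. Holman and Marley (see \citealp{lucesuppes1965}) showed that i.i.d.\ Gumbel noise yields Luce's choice axiom. \citet{mcfadden1974} and \citet{yellott1977} proved converses for i.i.d.\ noise; see also \citet{strauss1979}. Luce's ranking postulate, which underlies the rank-ordered logit model of \citet{plackett1975} and \citet{beggs1981}, requires each stage of the ranking to coincide with a fresh choice from the remaining alternatives. L-decomposability drops this requirement, and that makes it far weaker. Every choice rule generated by random utility can be generated by an L-decomposable distribution \citep{falmagne1978, suleymanov2024}, so the property alone places no further restriction on choice probabilities. Reversed models appear in the work of \citet{yellott1980} on reversibility and of \citet{azari2014} on rank-breaking.

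L-decomposability has been studied under several names. \citet{csiszar2007} treats it as a Markov property of the sets of top-ranked alternatives, \citet{suleymanov2024} calls it branching independence, and \citet{ragain2018} and \citet{seshadri2020} use repeated selection to turn flexible choice models into ranking models. Our proofs borrow three standard tools: the formula for the gradient of an expected maximum \citep{mcfadden1981}, the inclusion--exclusion of \citet{block1960}, and the characteristic function argument of \citet{kotlarski1967}.

\section{Ranking models}\label{sec-model}

The set of alternatives is $N=\{1,\ldots,n\}$, where $n\ge 4$ throughout.

\begin{definition}
An \emph{Additive Random Utility Model (ARUM)} is a random vector $X=(X_i)_{i\in N}$ such that $D_{ij}=X_i-X_j$ has no atoms whenever $i\ne j$. At scale values $\theta\in\RR^n$, the alternatives are ranked in decreasing order of $Y_i=\theta_i+X_i$.
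\end{definition}

The assumption on atoms says that ties have probability zero. We write $i\succ j$ for the event $Y_i>Y_j$. For disjoint sets, $A\succ B$ is the event that every member of $A$ is ranked above every member of $B$. For distinct alternatives $i_1,\ldots,i_m$ we let
$$P(i_1\cdots i_m)=\Pr(i_1\succ\cdots\succ i_m),$$
with no restriction on the remaining alternatives. The dependence on $\theta$ is left out of the notation.

Two observations will be used repeatedly. First, replacing $(X,\theta)$ by $(-X,-\theta)$ reverses the ranking; we call this \emph{reflection}. Second, the probability that alternative 1 is first, as a function of $\theta$, gives the joint cdf of $(D_{j1})_{j\neq 1}$. It therefore determines all ranking probabilities. The same is true of the probability that 1 is last.

\begin{definition}\label{def-L}
An ARUM is \emph{L-decomposable} if for every $\theta$ there are probability distributions $c(\cdot,S)$ on the nonempty sets $S\subseteq N$ such that every ranking satisfies
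\begin{equation}\label{eqn-L}
P(i_1\cdots i_n)=\prod_{t=1}^n c\big(i_t,\{i_t,\ldots,i_n\}\big).
\end{equation}
\end{definition}

The distribution $c(\cdot,S)$ may depend on all of $\theta$, including the values of alternatives outside $S$, and it need not be the distribution of the best element of $S$. Definition \ref{def-L} is a property of the model rather than of a single $\theta$. At $\theta=0$, for instance, every i.i.d.\ noise gives the uniform distribution, which satisfies (\ref{eqn-L}).

\section{Logit and reversed logit}\label{sec-logit}

Let $G_1,\ldots,G_n$ be independent with the standard Gumbel cdf $\exp(-e^{-x})$.

\begin{definition}\label{def-logit}
An ARUM is \emph{logit} if for some $\lambda>0$ and $\mu\in\RR^n$ its differences $D_{ij}$ have the same joint distribution as the differences of $(\mu_i+G_i/\lambda)_{i\in N}$. It is \emph{reversed logit} if this holds with $\mu_i-G_i/\lambda$ instead.
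\end{definition}

We use the same terms for a set $M\subseteq N$ when $(X_i)_{i\in M}$ has the corresponding property. With weights $w_i=e^{\lambda(\theta_i+\mu_i)}$, the ranking probabilities of the two models are, respectively,
\begin{equation}\label{eqn-PL}
P(i_1\cdots i_n)=\prod_{t=1}^n\frac{w_{i_t}}{\sum_{s\ge t}w_{i_s}}
\qquad\text{and}\qquad
P(i_1\cdots i_n)=\prod_{t=1}^n\frac{1/w_{i_t}}{\sum_{s\le t}1/w_{i_s}}.
\end{equation}

\begin{remark}\label{remark-distinct}
Both models have $P(ij)=w_i/(w_i+w_j)$, so pairwise probabilities determine $\lambda$ and the differences $\mu_i-\mu_j$. No set of three alternatives is both logit and reversed logit: at weights $(2,1,1)$, the first alternative wins with probability $1/2$ in one model and $8/15$ in the other.
\end{remark}

\subsection{Characterization}

Our characterization uses two properties.

\bigskip

\noindent\textbf{Positivity:} $P(ij)>0$ for every $\theta$ and all $i\ne j$. Equivalently, every $D_{ij}$ is unbounded above.

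\medskip

\noindent\textbf{Third-Place Independence:} For every $\theta$ and all $i\ne j$, conditional on $i$ and $j$ taking the top two places, their order is independent of which alternative is third.

\bigskip

If $T(ijk)$ is the probability that the top three places go to $i,j,k$ in this order, then the second property says that for all distinct $i,j,k,l$,
\begin{equation}\label{eqn-T}
T(ijk)\,T(jil)=T(jik)\,T(ijl).
\end{equation}

\begin{theorem}\label{thm-main}
The following are equivalent for an ARUM.
\begin{enumerate}
\item[(i)] It is logit or reversed logit.
\item[(ii)] It satisfies Positivity and is L-decomposable.
\item[(iii)] It satisfies Positivity and Third-Place Independence.
\end{enumerate}
\end{theorem}

\begin{proof}
(Necessity) Both models satisfy Positivity. In either product in (\ref{eqn-PL}), the first $t$ factors do not depend on the order of $i_{t+1},\ldots,i_n$, and the other factors do not depend on the order of $i_1,\ldots,i_t$. Hence the conditional distribution of $i_{t+1}$ given $i_1,\ldots,i_t$ depends only on the set of remaining alternatives, which gives (\ref{eqn-L}). Thus (i) implies (ii). Under (\ref{eqn-L}) we have
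$$T(ijk)=c(i,N)\,c(j,N\setminus\{i\})\,c(k,N\setminus\{i,j\}),$$
which satisfies (\ref{eqn-T}). Thus (ii) implies (iii).

\bigskip

(Sufficiency) Assume (iii), and write $q_{ij}(a)=\Pr(D_{ij}>a)>0$. Steps 1--4 determine the model on sets of three alternatives. Steps 5 and 6 extend the conclusion to $N$.

\medskip

\noindent\textbf{Step 1:} Let $M\subseteq N$ have at least four elements. Sending $\theta_m\to-\infty$ in (\ref{eqn-T}) for all $m\notin M$ shows that Third-Place Independence holds within $M$. For $M=\{i,j,k,l\}$ this reads
\begin{equation}\label{eqn-four}
P(ijkl)\,P(jilk)=P(jikl)\,P(ijlk).
\end{equation}
This family of identities is preserved by reflection.

Now add a constant to both $\theta_i$ and $\theta_j$ and send it to $+\infty$. The four terms in (\ref{eqn-four}) converge to the entries of the $2\times2$ table formed by the events $i\succ j$ and $k\succ l$. That table therefore has zero determinant, so the two events are independent. Since $\theta$ was arbitrary,
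\begin{equation}\label{eqn-indep}
D_{ij}\text{ and }D_{kl}\text{ are independent for all distinct }i,j,k,l.
\end{equation}

\medskip

\noindent\textbf{Step 2:} Fix a set of four alternatives, labeled $1,2,3,4$ in any way. For an ordered pair $(i,j)$ in this set, and $k$ one of the other two alternatives, define
\begin{align*}
f_{ij}&=\lim_{C\to\infty}\ \limsup_{a\to\infty}\ \Pr(D_{kj}\le a-C\mid D_{ij}>a),\\
r_{ij}&=\lim_{C\to\infty}\ \limsup_{a\to\infty}\ \Pr(D_{ik}\le a-C\mid D_{ij}>a).
\end{align*}
The outer limits exist by monotonicity in $C$. Replacing $k$ by the fourth alternative $l$ changes $D_{kj}$ and $D_{ik}$ by $\pm D_{kl}$, whose conditional distribution does not depend on $a$ by (\ref{eqn-indep}). So $f_{ij}$ and $r_{ij}$ do not depend on the choice of $k$.

Call $(i,j)$ \emph{falling} if $f_{ij}=0$ and \emph{rising} if $r_{ij}=0$. In the first case, when $i$ overcomes a large handicap against $j$, the noise of $j$ is low enough to account for nearly all of the handicap. In the second case the noise of $i$ is high enough to do so. Note that $(i,j)$ is falling for $X$ if and only if $(j,i)$ is rising for $-X$.

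We claim that
\begin{equation}\label{eqn-dichotomy}
\text{for all distinct $i,j,k,l$, either $(i,j)$ is falling or $(k,l)$ is rising.}
\end{equation}
Take $(\theta_1,\theta_2,\theta_3,\theta_4)=(a,0,C,C-b)$. Then $2\succ1$ is the event $D_{21}>a$, and $4\succ3$ is the event $D_{43}>b$. By (\ref{eqn-indep}) their intersection has probability $q_{21}(a)q_{43}(b)$. Hence
\begin{align*}
P(1234)&\le P(23)=q_{23}(C),\\
P(2143)&\le q_{21}(a)q_{43}(b),\\
P(2134)&\ge \Pr(D_{21}>a,\ D_{31}\le a-C)-q_{21}(a)q_{43}(b),\\
P(1243)&\ge \Pr(D_{43}>b,\ D_{42}\le b-C)-q_{21}(a)q_{43}(b).
\end{align*}
Substitute these bounds in $P(2134)P(1243)=P(1234)P(2143)$ and divide by $q_{21}(a)q_{43}(b)$. With $z^+=\max\{z,0\}$, we get
\begin{multline}\label{eqn-key}
\big[\Pr(D_{31}\le a-C\mid D_{21}>a)-q_{43}(b)\big]^+\\
\times\big[\Pr(D_{42}\le b-C\mid D_{43}>b)-q_{21}(a)\big]^+\le q_{23}(C).
\end{multline}
Let $a$ and $b$ tend to infinity along sequences that attain the upper limits of the two conditional probabilities. This gives $f_{21}r_{43}\le q_{23}(C)$ for every $C$, so $f_{21}r_{43}=0$. The labeling was arbitrary, and (\ref{eqn-dichotomy}) follows.

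\medskip

\noindent\textbf{Step 3:} Suppose that $(2,1)$ is rising. We show that there is a sequence $a_m\to\infty$ such that
\begin{equation}\label{eqn-escape}
\Pr(D_{31}>a_m-C\mid D_{21}>a_m)\to0\quad\text{for every }C.
\end{equation}
If $\liminf_{a\to\infty}q_{21}(3a/2)/q_{21}(a)=0$, choose $a_m$ along which this ratio tends to zero. Otherwise let $a_m=m$. Fix $C$ and $\varepsilon>0$. Choose $K\ge C$ so large that $\Pr(D_{34}>K)<\varepsilon$ and
$$\limsup_{a\to\infty}\Pr(D_{24}\le a-K\mid D_{21}>a)<\varepsilon.$$
Let $J_a=\{D_{31}>a-K,\ D_{24}>a-K\}$. For large $a$ we have
$$\Pr(D_{31}>a-C\mid D_{21}>a)\le\varepsilon+\Pr(J_a\mid D_{21}>a),$$
so it suffices to prove that $\limsup_m\Pr(J_{a_m}\mid D_{21}>a_m)\le\varepsilon$.

\medskip

\underline{Case 1 -- the lower limit is zero}: We have $D_{21}=D_{31}+D_{24}-D_{34}$. So on $J_a\cap\{D_{34}\le K\}$ we get $D_{21}>2a-3K$, which exceeds $3a/2$ for large $a$. Using (\ref{eqn-indep}),
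$$\Pr(J_a\mid D_{21}>a)\le\varepsilon+\frac{q_{21}(3a/2)}{q_{21}(a)},$$
and the last term vanishes along $a_m$.

\medskip

\underline{Case 2 -- the lower limit is positive}: There is $\delta>0$ with $q_{21}(2a/3)\le q_{21}(a)/\delta$ for all large $a$. By (\ref{eqn-dichotomy}), either $(3,1)$ is falling or $(2,4)$ is rising. Take $k=2$ in the definition of $f_{31}$ and $k=1$ in the definition of $r_{24}$. In either case we obtain a constant $K'$ such that, for large $a$,
$$\min\{q_{31}(a),q_{24}(a)\}\le 2q_{21}(a-K').$$
Since $a-K-K'\ge 2a/3$ for large $a$, it follows that
$$\min\{q_{31}(a-K),q_{24}(a-K)\}\le 2q_{21}(a)/\delta.$$
By (\ref{eqn-indep}), $\Pr(J_a)=q_{31}(a-K)\,q_{24}(a-K)$, and both factors tend to zero. Hence $\Pr(J_a)/q_{21}(a)\to0$. This proves (\ref{eqn-escape}).

\medskip

There are two consequences. First, $f_{21}=1$, so a rising pair is not falling. Second, fix $\theta_2,\theta_3,\theta_4$ and put $\theta_1=\theta_2+a_m$, so that $2\succ1$ is the event $D_{21}>a_m$. Conditional on this event, $D_{34}$ keeps its distribution. By (\ref{eqn-escape}), the conditional probability of $1\succ3$ tends to one, and hence so does that of $1\succ4$. Therefore
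$$\frac{P(2134)}{q_{21}(a_m)}\to P(34),\qquad \frac{P(2143)}{q_{21}(a_m)}\to P(43).$$
Also $P(1234)\to P(234)$ and $P(1243)\to P(243)$. Dividing (\ref{eqn-four}) by $q_{21}(a_m)$ and passing to the limit gives
\begin{equation}\label{eqn-postulate}
P(234)\,P(43)=P(243)\,P(34)\quad\text{for every }\theta.
\end{equation}
In words, the order of 3 and 4 is independent of the event $2\succ\{3,4\}$.

\medskip

\noindent\textbf{Step 4:} We show that either all triples are logit or all are reversed logit. Consider a split of our four alternatives into $\{i,j\}$ and $\{k,l\}$, and the four ordered pairs that it contains. Suppose one of them, say $(i,j)$, is not falling. By (\ref{eqn-dichotomy}), $(k,l)$ and $(l,k)$ are rising. By Step 3 they are not falling, so $(i,j)$ and $(j,i)$ are rising as well. Thus the ordered pairs of a split are all rising or all falling. There are three splits, so two are of the same kind.

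Suppose that two splits are rising. The three pairs in a triple belong to the three different splits. So in every triple there are two pairs whose order is, as in (\ref{eqn-postulate}), independent of whether the third member is first. Relabel so that the triple is $\{1,2,3\}$ and the pairs are $\{1,2\}$ and $\{1,3\}$. Let $\rho_i$ be the probability that $i$ is first in the triple. Since $\rho_1=P(12)-P(312)$ and $\rho_2=P(21)-P(321)$, we get $\rho_1P(21)=\rho_2P(12)$. Likewise $\rho_1P(31)=\rho_3P(13)$.

Set $(\theta_1,\theta_2,\theta_3)=(0,x,y)$, and let $u(x)=P(21)/P(12)$ and $v(y)=P(31)/P(13)$. These functions are continuous and nondecreasing with range $(0,\infty)$, and
$$(\rho_1,\rho_2,\rho_3)=\frac{(1,u(x),v(y))}{1+u(x)+v(y)}.$$
The function
$$\Phi(x,y)=\EE\big[\max\{X_1,x+X_2,y+X_3\}-\max\{X_1,X_2,X_3\}\big]$$
has continuous partial derivatives $\rho_2$ and $\rho_3$. Computing $\Phi(x',y')-\Phi(x,y')-\Phi(x',y)+\Phi(x,y)$ from each of them gives
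\begin{multline*}
[v(y')-v(y)]\int_x^{x'}\frac{u(s)\,ds}{[1+u(s)+v(y)][1+u(s)+v(y')]}\\
=[u(x')-u(x)]\int_y^{y'}\frac{v(t)\,dt}{[1+u(x)+v(t)][1+u(x')+v(t)]}.
\end{multline*}
Fix $y\neq y'$, divide by $x'-x$ and let $x'\to x$. The left side converges, and the integral on the right has a nonzero limit, so $u$ is differentiable. By symmetry so is $v$. Dividing the limit by $y'-y$ and letting $y'\to y$ yields $v'(y)u(x)=u'(x)v(y)$. Hence $u'/u$ and $v'/v$ equal the same constant $\lambda$, which is positive. So $\rho_1=1/(1+c_2e^{\lambda x}+c_3e^{\lambda y})$ for some $c_2,c_3>0$, and the triple is logit.

If instead two splits are falling, the same argument applied to $-X$ shows that all four triples are reversed logit. Any two triples in $N$ are joined by a chain of triples in which neighbors lie in a common set of four. By Remark \ref{remark-distinct}, all triples in $N$ are therefore of the same kind and have the same $\lambda$. Put $\mu_1=0$ and define $\mu_i$ from the pair $\{1,i\}$. The triple $\{1,i,j\}$ then shows that $P(ij)=w_i/(w_i+w_j)$ with $w_i=e^{\lambda(\theta_i+\mu_i)}$. In particular, every $D_{ij}$ is logistic and hence integrable.

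\medskip

\noindent\textbf{Step 5:} The following claim holds in any ARUM with integrable differences. Let $A,B\subseteq N$ be disjoint and nonempty, let $i\in A$, and let $H$ be an event defined by the ranking of $B$. Suppose that for every $\theta$:
\begin{enumerate}
\item[(a)] conditional on $A\succ B$, the event $H$ is independent of which alternative is last in $A$;
\item[(b)] $H$ is independent of $i\succ B$.
\end{enumerate}
Then $H$ is independent of $A\succ B$ for every $\theta$.

To prove this, fix the scale values in $B$, and let $h=\Pr(H)$ and $Z=\min_{j\in A}Y_j-\max_{k\in B}Y_k$. Consider the following functions of $\theta_A=(\theta_j)_{j\in A}$:
$$\Psi=\EE[Z^+],\qquad \Gamma=\EE[Z^+(\one_H-h)].$$
Let $E_j$ be the event that $A\succ B$ and $j$ is last in $A$. Since ties have probability zero, both functions are continuously differentiable, with
$$\partial_j\Psi=\Pr(E_j),\qquad \partial_j\Gamma=\EE[\one_{E_j}(\one_H-h)].$$
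Wherever $\Psi>0$ we have $\Pr(A\succ B)>0$, and (a) gives
$$\nabla\Gamma=[\Pr(H\mid A\succ B)-h]\,\nabla\Psi.$$
So $\Gamma$ is constant along every continuously differentiable curve on which $\Psi$ is constant and positive.

Fix $\theta_A$ with $\Psi(\theta_A)>0$. For $t\ge0$, raise all coordinates other than $i$ by $t$, and then lower all coordinates by the amount $s(t)\ge0$ that restores the value of $\Psi$. After lowering by $s$, the value of $\Psi$ is at most $\EE[(Y_i-s-\max_{k\in B}Y_k)^+]$, where $Y$ refers to the original $\theta$. This bound tends to zero as $s\to\infty$ and does not involve $t$. The derivative of $\Psi$ in $s$ is $-\Pr(A\succ B)$, which is negative as long as $\Psi>0$. Hence $s(t)$ is well defined, bounded and nondecreasing, and it is continuously differentiable by the implicit function theorem. Let $s^*$ be its limit as $t\to\infty$. Since $\Gamma$ is constant along the curve, dominated convergence gives
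\begin{align*}
\Gamma(\theta_A)&=\EE\Big[\big(Y_i-s^*-\max_{k\in B}Y_k\big)^+(\one_H-h)\Big]\\
&=\int_{s^*}^\infty\EE\big[\one_{\{Y_i-s>\max_{k\in B}Y_k\}}(\one_H-h)\big]\,ds=0,
\end{align*}
where the last equality is (b). If $\Psi(\theta_A)=0$ then clearly $\Gamma(\theta_A)=0$ too. So $\Gamma$ vanishes identically, and
$$0=\sum_{j\in A}\partial_j\Gamma=\Pr(H\cap\{A\succ B\})-h\Pr(A\succ B),$$
as claimed.

Reflection gives a second form of the claim. Let $H$ be defined by the ranking of $A$, and let $k\in B$. Suppose that, for every $\theta$, $H$ is independent of $A\succ k$, and that conditional on $A\succ B$ it is independent of which alternative is first in $B$. Then $H$ is independent of $A\succ B$.

\medskip

\noindent\textbf{Step 6:} Suppose first that all triples are logit. We show by induction on $|M|$ that every set $M$ with $|M|\ge4$ is logit. Take distinct $k,l\in M$, choose $A=\{i,j\}\subseteq M\setminus\{k,l\}$, and let $B=M\setminus A$. Let $H$ be the event that $k$ is first in $B$. The sets $B\cup\{i\}$ and $B\cup\{j\}$ are logit by induction. So $\Pr(H)=w_k/\sum_{m\in B}w_m$, and $H$ is independent of each of $i\succ B$ and $j\succ B$. Condition (a) is Third-Place Independence within $M$. By Step 5, $H$ is also independent of $A\succ B$. Inclusion--exclusion now gives
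$$\Pr(k\text{ is first in }M)=\frac{w_k}{\sum_{m\in B}w_m}\big[1-\Pr(i\succ B)-\Pr(j\succ B)+\Pr(A\succ B)\big].$$
The same formula holds with $l$ in place of $k$. As $k$ and $l$ were arbitrary, the probabilities of being first in $M$ are proportional to the weights. Hence $M$ is logit.

Suppose now that all triples are reversed logit, and fix $A=\{i,j\}$. The event $i\succ j$ is independent of $A\succ k$ for every $k\notin A$. By Third-Place Independence within $A\cup B$ and the second form of Step 5, it is independent of $A\succ B$ for every $B\subseteq N\setminus A$. Alternative $j$ is last exactly when $i\succ j$ and there is no $k$ with $A\succ k$. Therefore
$$\Pr(j\text{ is last})=P(ij)\sum_{B\subseteq N\setminus A}(-1)^{|B|}\Pr(A\succ B).$$
The same sum appears when $i$ and $j$ are exchanged, so $w_j\Pr(j\text{ is last})=w_i\Pr(i\text{ is last})$. The probabilities of being last are thus proportional to $1/w_j$, and the model is reversed logit.
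\end{proof}

\subsection{The role of Positivity}

Positivity holds whenever the noise has full support. The next result shows that, when the noise has finite means, Positivity follows from the other property and can be deleted from Theorem \ref{thm-main}.

\begin{proposition}\label{prop-positivity}
If every $D_{ij}$ is integrable, then Third-Place Independence implies Positivity.
\end{proposition}

\begin{proof}
Fix four alternatives, and let $d_{ij}\in(-\infty,\infty]$ be the essential supremum of $D_{ij}$. Steps 1 and 5 above did not use Positivity, and (\ref{eqn-key}) holds whenever $q_{21}(a)q_{43}(b)>0$.

Suppose that $d_{21}=\infty$ and $d_{31}<\infty$. Then (\ref{eqn-escape}) holds along any sequence $a_m\to\infty$, and (\ref{eqn-postulate}) follows as in Step 3. By Step 5 with $A=\{1,2\}$ and $i=2$, the event $3\succ4$ is independent of $\{1,2\}\succ\{3,4\}$. Letting $\theta_2\to\infty$ shows that it is independent of $1\succ\{3,4\}$.

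Since $D_{34}$ has no atoms, we can choose $\theta_3,\theta_4$ with $0<P(34)<1$ and $\theta_3+d_{31}\ne\theta_4+d_{41}$. Choose $\theta_1$ strictly between these last two values. Then exactly one of 3 and 4 beats 1 with positive probability. So the complement of $1\succ\{3,4\}$ has positive probability and determines the order of 3 and 4 almost surely. This contradicts independence.

Thus, for fixed $j$, the numbers $d_{ij}$ are all finite or all infinite. By reflection the same is true for fixed $i$. Hence all twelve are finite or all are infinite, and it remains to exclude the first possibility.

Suppose they are finite. The identity $D_{ij}+D_{kl}=D_{il}+D_{kj}$ and (\ref{eqn-indep}) give $d_{ij}+d_{kl}=d_{il}+d_{kj}$. It follows that, for distinct $i,j,k$, the number
$$\ell_j=d_{ij}+d_{jk}-d_{ik}$$
depends only on $j$. Moreover $\ell_i+\ell_j=d_{ij}+d_{ji}>0$, because $D_{ij}$ is not constant. So at least three of the $\ell_j$ are positive, and we may label the alternatives so that $\ell_2,\ell_3>0$. This means that we can choose $C$ with
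$$-d_{32}<C<\min\{d_{21}-d_{31},\ d_{43}-d_{42}\}.$$
As $a\uparrow d_{21}$ and $b\uparrow d_{43}$, both conditional probabilities in (\ref{eqn-key}) are eventually equal to one, while $q_{21}(a)$ and $q_{43}(b)$ tend to zero. Hence $q_{23}(C)=1$. This is impossible, since $C$ exceeds the essential infimum $-d_{32}$ of $D_{23}$.
\end{proof}

The only ARUMs that our results leave out are those in which some difference is bounded on one side and, at the same time, some difference is not integrable.

\section{Independent noise}\label{sec-independent}

Rankings are unaffected by a shock common to all alternatives, so Theorem \ref{thm-main} can only describe the differences of the noise terms. Under independence it determines the terms themselves. The i.i.d.\ case below is Thurstone's model, and it needs no assumption beyond continuity of the cdf.

\begin{theorem}\label{thm-independent}
Let $X_1,\ldots,X_n$ be independent with continuous cdfs $F_1,\ldots,F_n$. Suppose that they are identically distributed, or have finite means, or satisfy Positivity. Then the model is L-decomposable if and only if there are $\lambda>0$ and $\mu\in\RR^n$ such that either
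$$F_i(x)=\exp\big(-e^{-\lambda(x-\mu_i)}\big)\ \text{ for all }i,\qquad\text{or}\qquad F_i(x)=1-\exp\big(-e^{\lambda(x-\mu_i)}\big)\ \text{ for all }i.$$
The same is true with Third-Place Independence in place of L-decomposability.
\end{theorem}

\begin{proof}
(If): These are the cdfs of $\mu_i+G_i/\lambda$ and $\mu_i-G_i/\lambda$, so Theorem \ref{thm-main} applies.

\medskip

(Only if): L-decomposability implies (\ref{eqn-T}), so assume Third-Place Independence. Identically distributed noise is either unbounded, in which case Positivity holds, or bounded, in which case it has a finite mean. By Proposition \ref{prop-positivity}, Positivity therefore holds under each of the three assumptions. By Theorem \ref{thm-main}, the differences of $X$ are distributed as those of $X'$, where $X'_i=\mu_i+G_i/\lambda$ for all $i$ or $X'_i=\mu_i-G_i/\lambda$ for all $i$.

We finish as in \citet{kotlarski1967}. The characteristic function of $G_i$ is the gamma function evaluated at $1-\mathrm{i}s$, which has no zeros. Let $\phi_i$ be the characteristic function of $X_i$ divided by that of $X_i'$. For distinct $i,j,k$, equality of the joint distributions of $(D_{ik},D_{jk})$ gives
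$$\phi_i(s)\,\phi_j(t)\,\phi_k(-s-t)=1\quad\text{for all }s,t\in\RR.$$
Setting $t=0$ and then $s=0$ shows that $\phi_i(s)=\phi_j(s)=1/\phi_k(-s)$. So all the $\phi_i$ equal one function $\phi$, and $\phi(s+t)=\phi(s)\phi(t)$. Since $\phi$ is continuous and $\phi(-s)=\overline{\phi(s)}$, we have $\phi(s)=e^{\mathrm{i}\nu s}$ for some real $\nu$. Hence each $X_i$ is distributed as $X_i'+\nu$.
\end{proof}

\section{Applications}\label{sec-applications}

We close with four settings in which sorting by utility and repeated selection are both in use. In each of them Theorem \ref{thm-main} says when the two agree.

\subsection{Probit}

The theorem shows that a model outside the two families violates (\ref{eqn-T}) at some $\theta$. For normal noise the violation occurs almost everywhere.

\begin{corollary}
If $X$ is normal with any nonsingular covariance matrix, then (\ref{eqn-L}) fails at every $\theta$ outside a closed set of Lebesgue measure zero.
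\end{corollary}

\begin{proof}
Positivity holds and $D_{12}$ is not logistic, so one of the identities (\ref{eqn-T}) fails at some $\theta$. Each $T(ijk)$ is the convolution of an indicator function with a normal density, and is therefore real analytic in $\theta$. The zero set of a nonzero analytic function is closed and null. Off that set, (\ref{eqn-T}) fails and hence so does (\ref{eqn-L}).
\end{proof}

\subsection{Recovering rankings from choices}

Suppose that we observe only the probability $\rho(i,S)$ that $i$ is the best element of $S$, for every menu $S$. With four or more alternatives this does not in general identify the distribution of rankings. It does identify the polynomials of \citet{block1960},
$$K(i,S)=\sum_{S'\supseteq S}(-1)^{|S'\setminus S|}\rho(i,S'),$$
each of which is the probability that the alternatives ranked above $i$ are exactly those outside $S$. The construction of \citet{falmagne1978} uses repeated selection with
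$$c(i,S)=\frac{K(i,S)}{\sum_{j\in S}K(j,S)}.$$
\citet{suleymanov2024} shows that the result is the unique branching-independent distribution consistent with the data, which makes it a natural way to restore identification.

Here $c(i,S)$ is the true conditional probability that $i$ comes next, given that $S$ remains. So the construction returns the true distribution precisely when that distribution satisfies (\ref{eqn-L}). We obtain the following.

\begin{corollary}
If choices come from an ARUM that satisfies Positivity or has integrable differences, then Falmagne's construction recovers the true distribution of rankings at every $\theta$ if and only if the model is logit or reversed logit.
\end{corollary}

\subsection{Paired comparison models}

A distribution of rankings has the \emph{Babington Smith} form if $P(i_1\cdots i_n)$ is proportional to $\prod_{s<t}\pi_{i_si_t}$ for some positive numbers $\pi_{ij}$. This class includes the models of \citet{mallows1957}. The next result separates it from additive random utility.

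\begin{corollary}
No ARUM has the Babington Smith form at every $\theta$, even if the numbers $\pi_{ij}$ may depend on $\theta$ arbitrarily.
\end{corollary}

\begin{proof}
Under this form every ranking has positive probability, and exchanging adjacent alternatives $i$ and $j$ changes that probability by the factor $\pi_{ij}/\pi_{ji}$, wherever they stand. This implies Positivity and (\ref{eqn-T}), so the model is logit or reversed logit. The form is preserved by reflection, so we may assume that the model is logit. Take $w_1=2$ and all other weights equal to one. By (\ref{eqn-PL}), the factor for alternatives 1 and 2 is $2$ in the last two places and $n/(n-1)$ in the first two, a contradiction.
\end{proof}

\subsection{Multi-prize contests}

Let $n\ge4$ contestants choose efforts $e_i>0$ and be ranked by their performances $g_i(e_i)\xi_i$. Here $g_i$ maps $(0,\infty)$ onto itself, and the $\xi_i$ are positive shocks whose ratios are unbounded and have no atoms. The shocks may be correlated.

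\citet{clark1996} proposed to award prizes one at a time, through lotteries among the contestants who have not yet won, and \citet{fu2012} showed that their nested lottery arises from such a noisy ranking. \citet{fu2014} introduced the reverse nested lottery, which draws the losers first. The ranking probabilities of these contests are the two expressions in (\ref{eqn-PL}). Taking $\theta_i=\log g_i(e_i)$ and $X_i=\log\xi_i$ in Theorem \ref{thm-main} shows that there are no other contests of this kind.

\begin{corollary}
The first three prizes can be awarded, at every effort profile, by successive lotteries that depend only on the efforts and on the set of remaining contestants if and only if the contest is a nested or a reverse nested lottery with weights $w_i=\kappa_i\,g_i(e_i)^\lambda$, for some positive $\lambda,\kappa_1,\ldots,\kappa_n$.
\end{corollary}

\begin{thebibliography}{99}

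\bibitem[Alvo and Yu(2014)]{alvo2014}
M.~Alvo and P.~L.~H. Yu.
\newblock \emph{Statistical Methods for Ranking Data}. Springer, 2014.

\bibitem[Azari Soufiani et~al.(2014)]{azari2014}
H.~Azari Soufiani, D.~C. Parkes, and L.~Xia.
\newblock Computing parametric ranking models via rank-breaking.
\newblock In \emph{Proceedings of the 31st International Conference on Machine Learning}, pages 360--368, 2014.

\bibitem[Beggs et~al.(1981)]{beggs1981}
S.~Beggs, S.~Cardell, and J.~Hausman.
\newblock Assessing the potential demand for electric cars.
\newblock \emph{Journal of Econometrics}, 17:1--19, 1981.

\bibitem[Block and Marschak(1960)]{block1960}
H.~D. Block and J.~Marschak.
\newblock Random orderings and stochastic theories of responses.
\newblock In \emph{Contributions to Probability and Statistics}. Stanford University Press, 1960.

\bibitem[Clark and Riis(1996)]{clark1996}
D.~J. Clark and C.~Riis.
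\newblock A multi-winner nested rent-seeking contest.
\newblock \emph{Public Choice}, 87:177--184, 1996.

\bibitem[Critchlow et~al.(1991)]{critchlow1991}
D.~E. Critchlow, M.~A. Fligner, and J.~S. Verducci.
\newblock Probability models on rankings.
\newblock \emph{Journal of Mathematical Psychology}, 35:294--318, 1991.

\bibitem[Csisz\'ar(2007)]{csiszar2007}
V.~Csisz\'ar.
\newblock Conditional independence relations and log-linear models for random permutations.
\newblock arXiv:0711.2564, 2007.

\bibitem[Falmagne(1978)]{falmagne1978}
J.-C. Falmagne.
\newblock A representation theorem for finite random scale systems.
\newblock \emph{Journal of Mathematical Psychology}, 18:52--72, 1978.

\bibitem[Fu and Lu(2012)]{fu2012}
Q.~Fu and J.~Lu.
\newblock Micro foundations of multi-prize lottery contests: a perspective of noisy performance ranking.
\newblock \emph{Social Choice and Welfare}, 38:497--517, 2012.

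\bibitem[Fu et~al.(2014)]{fu2014}
Q.~Fu, J.~Lu, and Z.~Wang.
\newblock ``Reverse'' nested lottery contests.
\newblock \emph{Journal of Mathematical Economics}, 50:128--140, 2014.

\bibitem[Kotlarski(1967)]{kotlarski1967}
I.~Kotlarski.
\newblock On characterizing the gamma and the normal distribution.
\newblock \emph{Pacific Journal of Mathematics}, 20:69--76, 1967.

\bibitem[Luce(1959)]{luce1959}
R.~D. Luce.
\newblock \emph{Individual Choice Behavior: A Theoretical Analysis}. Wiley, 1959.

\bibitem[Luce and Suppes(1965)]{lucesuppes1965}
R.~D. Luce and P.~Suppes.
\newblock Preference, utility, and subjective probability.
\newblock In \emph{Handbook of Mathematical Psychology}, volume~3. Wiley, 1965.

\bibitem[Mallows(1957)]{mallows1957}
C.~L. Mallows.
\newblock Non-null ranking models. I.
\newblock \emph{Biometrika}, 44:114--130, 1957.

\bibitem[McFadden(1974)]{mcfadden1974}
D.~McFadden.
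\newblock Conditional logit analysis of qualitative choice behavior.
\newblock In \emph{Frontiers in Econometrics}. Academic Press, 1974.

\bibitem[McFadden(1981)]{mcfadden1981}
D.~McFadden.
\newblock Econometric models of probabilistic choice.
\newblock In \emph{Structural Analysis of Discrete Data with Econometric Applications}. MIT Press, 1981.

\bibitem[Plackett(1975)]{plackett1975}
R.~L. Plackett.
\newblock The analysis of permutations.
\newblock \emph{Applied Statistics}, 24:193--202, 1975.

\bibitem[Ragain and Ugander(2018)]{ragain2018}
S.~Ragain and J.~Ugander.
\newblock Choosing to rank.
\newblock arXiv:1809.05139, 2018.

\bibitem[Seshadri et~al.(2020)]{seshadri2020}
A.~Seshadri, S.~Ragain, and J.~Ugander.
\newblock Learning rich rankings.
\newblock In \emph{Advances in Neural Information Processing Systems 33}, 2020.

\bibitem[Strauss(1979)]{strauss1979}
D.~Strauss.
\newblock Some results on random utility models.
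\newblock \emph{Journal of Mathematical Psychology}, 20:35--52, 1979.

\bibitem[Suleymanov(2024)]{suleymanov2024}
E.~Suleymanov.
\newblock Branching-independent random utility model.
\newblock \emph{Journal of Economic Theory}, 220, 2024.

\bibitem[Thurstone(1927)]{thurstone1927}
L.~L. Thurstone.
\newblock A law of comparative judgment.
\newblock \emph{Psychological Review}, 34:273--286, 1927.

\bibitem[Yellott(1977)]{yellott1977}
J.~I. Yellott.
\newblock The relationship between Luce's choice axiom, Thurstone's theory of comparative judgment, and the double exponential distribution.
\newblock \emph{Journal of Mathematical Psychology}, 15:109--144, 1977.

\bibitem[Yellott(1980)]{yellott1980}
J.~I. Yellott.
\newblock Generalized Thurstone models for ranking: equivalence and reversibility.
\newblock \emph{Journal of Mathematical Psychology}, 22:48--69, 1980.

\end{thebibliography}

\end{document}
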